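\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A short proof of the four-valued cross correlation\\
of $m$-sequences of different lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helleseth, Kholosha and Johanssen determined the cross-correlation
distribution of a binary $m$-sequence of period $2^{2nk}-1$ and the
$(2^{nk}+1)/(2^k+1)$-decimation of the associated $m$-sequence of period
$2^{nk}-1$, for odd $n$. We give a short, self-contained proof of their
theorem and of its extension by Hu, Zeng, Li and Jiang. A count of monic
quadratic polynomials and one substitution express each correlation value,
sign included, through the number of roots of a trinomial. A direct count
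of these roots gives the distribution. No theory of quadratic forms and no
power moment identities are used.
\end{abstract}

\section{The theorem}

Let $Q=2^N$, $F=\mathbb F_Q$ and $E=\mathbb F_{Q^2}$, and let $\Tr_F$ and
$\Tr_E$ be the traces to $\mathbb F_2$. Let $\alpha$ be a primitive element
of $E$, so that $\beta=\alpha^{Q+1}$ is a primitive element of $F$. The
cross correlation of the $m$-sequence $\Tr_E(\alpha^j)$ with the
$d$-decimation of the shorter $m$-sequence $\Tr_F(\beta^j)$ is
\[
 C_d(\tau)=\sum_{j=0}^{Q^2-2}(-1)^{\Tr_E(\alpha^j)+\Tr_F(\beta^{d(j+\tau)})},
 \qquad 0\le\tau\le Q-2 .
\]

\begin{theorem}\label{thm}
Let $d,l\ge1$ and $i\ge0$ be integers with
\begin{equation}\label{hyp}
 d(2^l+1)\equiv 2^i\pmod{Q-1}.
\end{equation}
Put $r=2^l$ and $q=2^{\gcd(l,N)}$. For $a\in F^*$, let $R(a)$ be the number
of $t\in F$ at which
\[
 P_a(t)=t^{r+1}+at+a
\]
vanishes.
\begin{enumerate}
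\item[\rm(a)] For every $\tau$, we have
 $C_d(\tau)=-1+Q\bigl(1-R(\beta^\tau)\bigr)$.
\item[\rm(b)] The complete distribution, for $0\le\tau\le Q-2$, is
\[
\begin{array}{c|c|c}
 R(\beta^\tau)&C_d(\tau)&\text{number of }\tau\\ \hline
 \rule{0pt}{4.2ex}0&-1+Q&\dfrac{q(Q+1)}{2(q+1)}\\[2.6ex]
 1&-1&Q/q-1\\[1.2ex]
 2&-1-Q&\dfrac{(Q-1)(q-2)}{2(q-1)}\\[2.6ex]
 q+1&-1-qQ&\dfrac{Q/q-1}{q^2-1}
\end{array}
\]
\end{enumerate}
\end{theorem}

The main theorem of Helleseth, Kholosha and Johanssen is a special case.

\begin{corollary}[{\cite[Corollary 1 and Theorem 2]{HKJ}}]\label{cor}
Let $N=nk$ with $n>2$ odd and $k>1$, and let $d=(2^{nk}+1)/(2^k+1)$. Then
$C_d(\tau)+1$ takes the values
\[
 2^{nk},\qquad 0,\qquad -2^{nk},\qquad -2^{(n+1)k}
\]
with respective frequencies
\[
 \frac{(2^{nk}+1)2^{k-1}}{2^k+1},\qquad 2^{(n-1)k}-1,\qquad
 \frac{(2^{nk}-1)(2^{k-1}-1)}{2^k-1},\qquad
 \frac{2^{(n-1)k}-1}{2^{2k}-1}.
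\]
The sums $S(b)=\sum_{x\in E}(-1)^{\Tr_E(bx)+\Tr_F(x^{d(Q+1)})}$, for
$b\in F^*$, have the same distribution.
\end{corollary}

\begin{proof}
Since $d(2^k+1)=Q+1\equiv2\pmod{Q-1}$, Theorem~\ref{thm} applies with
$l=k$, $i=1$ and $q=2^k$. Replacing $x$ by $x/b$ shows that
$S(b)=C_d(\tau)+1$ when $\beta^\tau=b^{-2}$, and $b\mapsto b^{-2}$
permutes $F^*$.
\end{proof}

\section{Earlier proofs and what is new}

Ness and Helleseth treated the decimation of Corollary~\ref{cor} for $k=1$,
where only three values occur \cite{NH06}, and for $n=3$ \cite{NH07}.
Helleseth, Kholosha and Ness \cite{HKN} treated \eqref{hyp} when
$\gcd(l,N)=1$. The proof of Corollary~\ref{cor} in \cite{HKJ} writes $S(b)$
as an average of $2^k+1$ character sums of quadratic forms. It evaluates
them using recursively defined polynomials, tridiagonal determinants and
theorems of Bluher \cite{Bl}.

The simplest earlier proof known to us is that of Hu, Zeng, Li and Jiang
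\cite{HZLJ}, who obtained the distribution of $C_d$ for all $d$ satisfying
\eqref{hyp}. (The result was published jointly with Helleseth and Kholosha
\cite{HHK}; our comparison is with the text of \cite{HZLJ}.) That proof has
three stages.
\begin{enumerate}
\item It writes $C_d(\tau)+1$ as the character sum of one quadratic form on
 $E$. It finds the possible ranks of this form by studying the roots of a
 trinomial in both $E$ and $F$, using \cite[Theorem 5.4]{Bl}. The theory of
 quadratic forms then leaves five candidate values: $0$, $\pm Q$, $\pm qQ$.
\item It counts the forms of each rank, using \cite[Theorem 5.6]{Bl}.
\item It takes three power moment identities from \cite{NH06}, solves a
 system of two polynomial equations to evaluate the third moment, and
 solves five linear equations for the frequencies.
\end{enumerate}

Our contribution is the exact formula in Theorem~\ref{thm}(a), which we have
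not seen stated before, and its direct proof in Section~\ref{sec:a}. In
\cite{HZLJ} the number of roots is used only to determine a rank, which does
not separate $0$ roots from $2$, or $1$ root from $q+1$. Formula (a) shows
that the number of roots determines the correlation value itself, so stages
1 and 3 are no longer needed.

What remains is the distribution of $R(a)$. This is a case of
\cite[Theorem 5.6]{Bl}, which both \cite{HKJ} and \cite{HZLJ} quote. We
prove it in Section~\ref{sec:b}, so that no result from the papers above is
assumed.

Write $\chi(z)=(-1)^{\Tr_F(z)}$ for $z\in F$. We use three elementary facts.
\begin{enumerate}
\item[(F1)] $\chi(z^2)=\chi(z)$. The sum $\sum_{z\in F}\chi(cz)$ equals $Q$
 if $c=0$, and $0$ if $c\in F^*$.
\item[(F2)] By \eqref{hyp}, $(t^{r+1})^d=t^{2^i}$ for all $t\in F$. Hence
 $t\mapsto t^{r+1}$ permutes $F$, and
 $\chi\bigl((t^{r+1})^d\bigr)=\chi(t)$.
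\item[(F3)] The equation $y^r=y$ has exactly $q$ solutions in $F$, namely
 the elements of $\mathbb F_r\cap\mathbb F_Q=\mathbb F_q$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm}(a)}\label{sec:a}

Put $a=\beta^\tau$, and write $\bar x=x^Q$ for $x\in E$. If $x=\alpha^j$,
then $x\bar x=\beta^j$ and $\Tr_E(x)=\Tr_F(x+\bar x)$. Adding the term
$x=0$, we get
\[
 C_d(\tau)+1=\sum_{x\in E}\chi\bigl(x+\bar x+(ax\bar x)^d\bigr).
\]
We compare this with the corresponding sum over $F\times F$,
\[
 T=\sum_{u,v\in F}\chi\bigl(u+v+(auv)^d\bigr).
\]

\paragraph{Step 1: $C_d(\tau)+1=-T$.}
List the polynomials $(X+x)(X+\bar x)$ for $x\in E$, and then the
polynomials $(X+u)(X+v)$ for $(u,v)\in F\times F$. Every monic quadratic
$X^2+AX+B$ over $F$ appears exactly twice in total. Indeed, an irreducible
one appears twice in the first list, one with two distinct roots in $F$
appears twice in the second, and one with a double root appears once in
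each. Therefore
\[
 C_d(\tau)+1+T=2\sum_{B\in F}\chi\bigl((aB)^d\bigr)\sum_{A\in F}\chi(A)=0 .
\]

\paragraph{Step 2: $T=Q\,(R(a)-1)$.}
The terms of $T$ with $u=0$ add up to $\sum_v\chi(v)=0$. Since
$z\mapsto z^r$ and $t\mapsto t^{r+1}$ permute $F$, each pair with $u\ne0$
can be written uniquely as
\[
 (u,v)=\bigl(z^r,\ zt^{r+1}/a\bigr),\qquad z\in F^*,\ t\in F .
\]
Then $auv=(zt)^{r+1}$. By (F1) and (F2),
\[
 \chi\bigl(u+v+(auv)^d\bigr)=\chi\bigl(z+zt^{r+1}/a+zt\bigr)
 =\chi\bigl(zP_a(t)/a\bigr).
\]
The sum of this over $z\in F^*$ is $Q-1$ if $P_a(t)=0$, and $-1$ otherwise.
Summing over the $Q$ values of $t$ gives $T=QR(a)-Q$. With Step 1, this
proves (a). \qed

\section{Proof of Theorem~\ref{thm}(b)}\label{sec:b}

Let $M_j$ be the number of $a\in F^*$ with $R(a)=j$. Since $\beta^\tau$ runs
once through $F^*$, by (a) it suffices to find the $M_j$.

The pairs $(a,t)\in F^*\times F$ with $P_a(t)=0$ are exactly those with
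$t\notin\{0,1\}$ and $a=t^{r+1}/(t+1)$. We label these $Q-2$ pairs by
$s=t+1\in F\setminus\{0,1\}$. Fix one of them, so that $t^{r+1}=at+a=as$.
Every element of $F$ other than $t$ equals $t+t/w$ for a unique $w\in F^*$,
and
\begin{align*}
 w^{r+1}P_a(t+t/w)
 &=t^{r+1}(w^r+1)(w+1)+at\,w^r(w+1)+a\,w^{r+1}\\
 &=P_a(t)\,w^{r+1}+(t^{r+1}+at)\,w^r+t^{r+1}(w+1)\\
 &=a\,(w^r+sw+s).
\end{align*}
The last expression is nonzero at $w=0$. Hence
\begin{equation}\label{nu}
 R(a)=1+\nu(s),\qquad\text{where}\quad
 \nu(s)=\#\{w\in F: w^r+sw=s\}.
\end{equation}

We find the distribution of $\nu$ on all of $F^*$. By (F3), the homomorphism
$c\mapsto c^{1-r}$ of $F^*$ is $(q-1)$-to-one onto the group $G$ of
$(r-1)$th powers. So $|G|=(Q-1)/(q-1)$.

\begin{itemize}
\item Let $s\notin G$. The additive map $w\mapsto w^r+sw$ has trivial
 kernel, so it permutes $F$. Thus $\nu(s)=1$ for these
 $(Q-1)(q-2)/(q-1)$ values of $s$.
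\item Let $s=c^{1-r}\in G$. Putting $w=y/c$ turns $w^r+sw=s$ into
 $y^r+y=c$. By (F3), the additive map $y\mapsto y^r+y$ is $q$-to-one. So
 there are $q$ solutions for $Q/q-1$ values of $c\in F^*$, and none for the
 other $Q-Q/q$. Dividing by $q-1$, we see that $\nu(s)=q$ for
 $(Q/q-1)/(q-1)$ values of $s$, and $\nu(s)=0$ for $Q/q$ values of $s$.
\end{itemize}

We must discard $s=1$, which labels no pair. It has $\nu(1)=0$, because
$w^r+w=1$ would give $(w+1)^{r+1}=w^{r+1}$, contrary to (F2).

Exactly $jM_j$ pairs $(a,t)$ have $R(a)=j$. So \eqref{nu} gives
\[
 M_1=\frac Qq-1,\qquad 2M_2=\frac{(Q-1)(q-2)}{q-1},\qquad
 (q+1)M_{q+1}=\frac{Q/q-1}{q-1},
\]
and $M_j=0$ for every other $j\ge1$. Finally, subtracting
$\sum_j jM_j=Q-2$ from $\sum_j M_j=Q-1$ gives
\[
 M_0=1+M_2+qM_{q+1}
 =1+\frac{(Q-1)(q-2)}{2(q-1)}+\frac{Q-q}{q^2-1}
 =\frac{q(Q+1)}{2(q+1)} .
\]
This proves (b). \qed

\section{Sources of the ideas}

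The comparison of split and irreducible quadratics in Step 1 is classical.
It is the degree-two case of the usual proof of the Davenport--Hasse theorem
\cite[Chapter 5]{LN}. Restricted to a fixed nonzero constant term, it gives
the known identity between Kloosterman sums and character sums over elements
of given norm (see, for example, \cite{LW}). Its purpose here is to replace
the conjugates $x,\bar x$ by independent variables $u,v$, so that a power of
the Frobenius map can be applied to one of them alone.

Making the argument of a character linear in one variable, and so reducing
a correlation to a root count, is in the spirit of Niho's method \cite{Ni}.
Sending a known root to infinity, as in Section~\ref{sec:b}, is a standard
device for the polynomials studied by Bluher \cite{Bl}. It was recently
combined with double counting, for a family of Niho-type decimations, by
Yao, Wang, Xia, Li and Zeng \cite{Yao}.

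\end{document}
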